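# Sharp pathwise error bounds for the Rosseland limit of randomly forced radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a deterministic error estimate for the diffusion limit of the nonlinear radiative transfer equation with multiplicative forcing. For a Lipschitz opacity and forcing of Brownian time regularity, the error has the optimal order $\varepsilon$ for arbitrary $L^4$ initial data, in every dimension. For $L^2$ data it is $O(\varepsilon^{2/(d+2)})$. The estimate applies to every driving process admitted by Debussche, De Moor and Vovelle. It also yields their convergence theorem without velocity non-degeneracy, without Lipschitz continuity of the opacity, and without the Markov property or boundedness of the noise.

## 1. Introduction

Let $(V,\mu)$ be a probability space and write $\langle f\rangle=\int_V f\,d\mu$. Throughout, we assume
$$a\in L^\infty(V;\mathbb R^d),\quad \langle a\rangle=0,\quad K:=\langle a\otimes a\rangle>0,\qquad \sigma\in C(\mathbb R),\quad 0<\sigma_*\le\sigma\le\sigma^*.$$
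Put $G(r)=\int_0^r ds/\sigma(s)$ and $\Delta_K=\operatorname{div}(K\nabla)$. On the torus $\mathbb T^d$ we compare the kinetic equation
$$\partial_tf+\frac1\varepsilon a\cdot\nabla f=\frac{\sigma(\langle f\rangle)}{\varepsilon^2}\big(\langle f\rangle-f\big)+f\,\partial_tz \tag{K}$$
with the Rosseland equation
$$\partial_t\rho=\Delta_KG(\rho)+\rho\,\partial_tz. \tag{R}$$
The main example of a driver $z=z(t,x)$ is
$$z^\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon^2}m_s\,ds, \tag{1.1}$$
where $m$ is a stationary process. This is the model of [1]. The equilibrium $F(v)$ appearing there is removed by replacing $(f,\mu)$ with $(f/F,F\mu)$.

### Previous results

Debussche, De Moor and Vovelle [1] proved that $\langle f^\varepsilon\rangle$ converges in law to the solution of (R) driven by a Wiener process in the Stratonovich sense. The convergence holds in $L^2_{t,x}$ and in $C_tH^{-\nu}_x$ for $\nu>0$, with no rate. They assume:

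- $\sigma$ is Lipschitz;
- $m$ is an ergodic Markov process, bounded in $W^{1,\infty}$, for which several Poisson equations have bounded solutions;
- $\mu\{|a\cdot e+\alpha|<r\}\le r^\theta$ for some $\theta>0$, all unit vectors $e$, all $\alpha$ and all $r>0$.

The last, non-degeneracy, condition excludes discrete velocities.

The linear case $\sigma\equiv1$ is due to Debussche and Vovelle [3]. Rakotonirina-Ricquebourg [4] extended it to unbounded Markov processes with values in $C^{2\lfloor d/2\rfloor+4}$. That result has no rate, and its $L^2_{t,x}$ convergence also requires non-degeneracy.

When $z$ is itself a Wiener process, [2] proves $\sup_t\mathbb E\|f^\varepsilon-\rho\|_{L^1}\le C\varepsilon$. It assumes smooth, nonnegative, velocity-independent data, $W^{4,\infty}$ noise, non-degeneracy, and $\sigma\in C_b^3$ with $\sigma$ nonincreasing and $r\sigma(r)$ nondecreasing.

Without noise, the limit has been treated by Hilbert expansion [5] and by compactness [6], and for discrete velocity models in [7]. Relative entropy gives rates for a related model [8]. Rates at low regularity are known for stationary linear transport [9].

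### What is new

1. **The optimal rate for rough data** (Theorem 2). We obtain order $\varepsilon$ for $f_0\in L^4$ and Lipschitz $\sigma$. The data need not be smooth, nonnegative or well prepared, and no monotonicity or non-degeneracy is used. We also obtain an algebraic rate for $L^2$ data. To my knowledge, both are new even when $z=0$.
2. **A more general and quantitative form of the theorem of [1]** (Theorem 3). No extra spatial regularity of the noise is required.
3. **Rates of convergence to the limiting SPDE** (Corollary 4). The rate is $\varepsilon$ for Ornstein–Uhlenbeck forcing, which is sharp, and $\varepsilon\log(1/\varepsilon)$ for finite Markov chains.

The main difficulty is that the flux equation must be divided by the rough function $\sigma(\langle f\rangle)$. This produces an error $\varepsilon\operatorname{div}(\cdots)$, where the bracket is quadratic in gradients and a priori only integrable. We dominate the bracket locally by the energy dissipation. The dissipation is nonnegative and is, up to lower-order terms, a space-time divergence. These two facts allow us to pair it with the solution of a dual problem without losing any power of $\varepsilon$.

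Several ingredients are known in other settings: the exponential change of unknown (see [10]), $L^2$ duality (see [11]), space-time Poincaré inequalities obtained from $H^{-1}$ bounds on gradients (see [12]), comparison of parabolic potentials (see [13]), and Gordin's martingale approximation.

## 2. Statements

Fix $T>0$ and a finite $p>\max(d,2)$. Set $I=[0,T+1]$ and $B=W^{1,p}(\mathbb T^d)$, and let $0<\varepsilon\le1/2$. In mixed norms such as $L^2H^1$, the first space refers to time. Sobolev embedding gives
$$B\subset C(\mathbb T^d),\qquad \|bw\|_2\le C\|b\|_p\|w\|_{H^1}. \tag{2.1}$$
In particular, elements of $B$ are multipliers on $H^{\pm1}$.

**Drivers.** Let $\mathcal Z_\Lambda$ be the set of Borel maps $z:I\to B$ with $z(0)=0$ and $\sup_t\|z\|_B\le\Lambda$ that admit two decompositions
$$z(t)=y(t)+\int_0^tc\,ds=Y(t)+\int_0^tq\,ds$$
satisfying
$$\sup_t\|y\|_{W^{1,\infty}},\quad \|c\|_{L^\infty L^\infty},\quad \sup_t\|Y\|_{W^{1,\infty}},\quad \|Y\|_{L^2W^{2,p}},\quad \|q\|_{L^2L^p}\ \le\ \Lambda .$$
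Every bounded Borel path in $W^{2,p}$ starting at $0$ qualifies, with $y=Y=z$. The two decompositions are needed to reach the noise of [1], which has only one spatial derivative.

Write $w^{[s]}=w(\cdot+s)-w$, and define
$$\omega_\varepsilon(z)=\varepsilon^{-2}\int_0^{\varepsilon^2}\|z^{[s]}\|_{L^2(0,T+1-s;B)}\,ds .$$
In the deterministic estimates, $C$ depends only on $d,p,T,\Lambda,\|a\|_\infty,K,\sigma_*,\sigma^*$.

**Solutions.** We call $f$ a solution of (K) with datum $f_0$ if $h=e^{-y}f$ belongs to $C(I;L^2(\mathbb T^d\times V))$ and is a mild solution of
$$\partial_th+\frac1\varepsilon a\cdot(\nabla h+h\nabla y)=\frac{\sigma(\langle f\rangle)}{\varepsilon^2}(\langle h\rangle-h)+ch,\qquad h(0)=f_0. \tag{2.2}$$
By the product rule along characteristics, this notion does not depend on the decomposition. If $\partial_tz\in L^1L^\infty$, as in (1.1), it is the usual notion of mild solution used in [1].

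Our estimates hold for every solution, and uniqueness is never used. For Lipschitz $\sigma$ and bounded $f_0$, Picard iteration in $L^\infty$ gives a unique bounded solution.

A solution of (R) is a function $\rho\in L^2(0,T;H^1)$ such that $e^{-z}\rho\in C([0,T];L^2)$ and
$$\partial_t(e^{-z}\rho)=e^{-z}\Delta_KG(\rho)\quad\text{in }L^2H^{-1}.$$

**Proposition 1.** *For $z\in\mathcal Z_\Lambda$ and $\rho_0\in L^2$, equation (R) has a unique solution $\rho=\mathcal S(\rho_0,z)$ with datum $\rho_0$. It satisfies $\sup_t\|\rho\|_2+\|\rho\|_{L^2H^1}\le C\|\rho_0\|_2$. If $z'\in\mathcal Z_\Lambda$ and $\rho'=\mathcal S(\rho_0',z')$, then*
$$\|\rho-\rho'\|_{L^2L^2}\le C\big(\|\rho_0-\rho_0'\|_{H^{-1}}+\|\rho_0'\|_2\|z-z'\|_{L^2(0,T;B)}\big).$$
*The same bound holds for $\sup_{t\le T}\|\rho-\rho'\|_{H^{-1}}$, with $\sup_{t\le T}\|z-z'\|_B$ in place of the $L^2B$ norm.*

Define
$$\operatorname{Err}(f,\rho)=\|f-\rho\|_{L^2((0,T)\times\mathbb T^d\times V)}+\sup_{t\le T}\|\langle f\rangle-\rho\|_{H^{-1}}.$$
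We measure the continuity of $\sigma$ by constants $\vartheta,L\ge0$ such that
$$|\sigma(r)-\sigma(r')|\le\vartheta(1+|r|)+L|r-r'|\qquad(r,r'\in\mathbb R). \tag{2.3}$$
For Lipschitz $\sigma$ one can take $\vartheta=0$. In general, every $\vartheta>0$ admits some $L$, because $\sigma$ is bounded and uniformly continuous on compact sets.

**Theorem 2 (pathwise estimate).** *Let $z\in\mathcal Z_\Lambda$, and let $f$ solve (K) with $f_0\in L^2(\mathbb T^d\times V)$. Put $\rho=\mathcal S(\langle f_0\rangle,z)$ and $\delta=\varepsilon+\omega_\varepsilon(z)$.*

*(a) If $\sigma$ is $L$-Lipschitz and $f_0\in L^4$, then*
$$\operatorname{Err}(f,\rho)\le C\delta\,\big(\|f_0\|_2+L\|f_0\|_4^2\big).$$

*(b) Under (2.3),*
$$\operatorname{Err}(f,\rho)\le C\|f_0\|_2\Big[\delta+\big(\vartheta(1+\|f_0\|_2)+L\delta\|f_0\|_2\big)^{2/(d+2)}\Big].$$

For random forcing we use the following assumption.

**Hypothesis (G).** We have $p>2d+2$. There is a process $\chi$ such that $(m_t,\chi_t)_{t\ge0}$ is stationary, ergodic and progressively measurable with values in $B\times B$,
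$$A_m:=\|m_0\|_{L^p(\Omega;B)}+\|\chi_0\|_{L^p(\Omega;B)}<\infty,$$
and $M_t=\int_0^tm_s\,ds-\chi_t+\chi_0$ is a martingale.

The assumptions of [1] imply (G) for every finite $p>2d+2$. Take for $\chi_t$ the solution of the Poisson equation denoted there by $M^{-1}I(m_t)$. Both $m$ and $\chi$ are assumed bounded in $W^{1,\infty}$, and the martingale property is Dynkin's formula.

We write $X_\varepsilon=O_{\mathbb P}(r_\varepsilon)$ when the family $X_\varepsilon/r_\varepsilon$ is tight.

**Theorem 3 (random forcing).** *Assume (G). Let $f_0^\varepsilon$ be deterministic and bounded in $L^2$, with $\langle f_0^\varepsilon\rangle\rightharpoonup\rho_0$ weakly in $L^2$. Let $f^\varepsilon$ be random solutions of (K) with these data and with driver (1.1).*

*(i) The drivers $z^\varepsilon$ converge in law in $C(I;B)$ to a Wiener process $W$. Jointly with them, $f^\varepsilon$ converges in law in $L^2((0,T)\times\mathbb T^d\times V)$, and $\langle f^\varepsilon\rangle$ in $C([0,T];H^{-\nu})$ for every $\nu>0$, to $\rho=\mathcal S(\rho_0,W)$. This is the unique adapted solution with paths in $C([0,T];L^2)\cap L^2H^1$ of*
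$$d\rho=\Delta_KG(\rho)\,dt+\rho\circ dW,\qquad \rho(0)=\rho_0. \tag{2.4}$$

*(ii) Suppose $\sigma$ is Lipschitz. Let $\lambda=1$ if $f_0^\varepsilon$ is bounded in $L^4$, and $\lambda=2/(d+2)$ otherwise. Then*
$$\operatorname{Err}\big(f^\varepsilon,\mathcal S(\langle f^\varepsilon_0\rangle,z^\varepsilon)\big)=O_{\mathbb P}(\varepsilon^\lambda).$$
*For any coupling of $z^\varepsilon$ with a copy $W^\varepsilon$ of $W$, there are random constants $C_\varepsilon=O_{\mathbb P}(1)$ such that*
$$\|f^\varepsilon-\mathcal S(\rho_0,W^\varepsilon)\|_{L^2}\le C_\varepsilon\Big(\varepsilon^\lambda+\|\langle f_0^\varepsilon\rangle-\rho_0\|_{H^{-1}}+\|z^\varepsilon-W^\varepsilon\|_{L^2(0,T;B)}\Big).$$

Part (i) contains the main theorem of [1].

**Corollary 4.** *Let $\sigma$ be Lipschitz, $p>2d+2$, $f_0^\varepsilon=f_0\in L^4$ and $\rho_0=\langle f_0\rangle$.*

*(a) Let $m$ be the stationary solution of $dm=-m\,dt+d\mathcal W$, where $\mathcal W$ is a $B$-valued Wiener process. With $W^\varepsilon(t)=\varepsilon\mathcal W(t/\varepsilon^2)$,*
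$$\|f^\varepsilon-\mathcal S(\rho_0,W^\varepsilon)\|_{L^2}=O_{\mathbb P}(\varepsilon).$$

*(b) If $m$ is a centred, stationary, irreducible Markov chain on a finite subset of $B$, the same error is $O_{\mathbb P}(\varepsilon\log(1/\varepsilon))$ for a suitable coupling.*

*(c) If (K) is driven by a fixed $B$-valued Wiener process $z$, then $\operatorname{Err}(f^\varepsilon,\mathcal S(\rho_0,z))=O_{\mathbb P}(\varepsilon)$.*

*(d) Let (K) be driven by a measurable process $z$ with $z(0)=0$, bounded paths in $W^{2,p}$, and $\mathbb E\|z(t)-z(s)\|_B^2\le C|t-s|^{2H}$. Then $\operatorname{Err}(f^\varepsilon,\mathcal S(\rho_0,z))=O_{\mathbb P}(\varepsilon^{\min(1,2H)})$. This covers fractional Brownian motion of every Hurst index.*

Section 7 shows that the order $\varepsilon$ is optimal. I do not claim that the exponent $2/(d+2)$ or the logarithm in (b) is optimal. The random estimates are in probability; moment bounds are not claimed.

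## 3. Duality and the limit equation

Write $(\cdot,\cdot)$ for the spatial duality pairing. For $0<\tau\le T$, let $X_\tau=L^2(0,\tau;H^2)\cap H^1(0,\tau;L^2)$, with norm
$$\|\phi\|_X=\sup_t\|\phi\|_{H^1}+\|\phi\|_{L^2H^2}+\|\partial_t\phi\|_{L^2L^2}.$$
We always put $\varphi=e^{-Y}\phi$. By (2.1),
$$\sup_t\|\varphi\|_{H^1}+\|\varphi\|_{L^2H^2}\le C\|\phi\|_X. \tag{3.1}$$

**Lemma 5.** *Let $z\in\mathcal Z_\Lambda$, and let $\rho$ solve (R). Suppose $e^{-z}\varrho\in C([0,T];L^2)$ and $\partial_t(e^{-z}\varrho)=e^{-z}\Phi$ with $\Phi\in L^2H^{-1}$. Suppose also that*
$$\mathcal R(\phi):=\int_0^\tau\big[(\Phi,\varphi)-(G(\varrho),\Delta_K\varphi)\big]dt$$
*satisfies $|\mathcal R(\phi)|\le\mathfrak r\|\phi\|_X$ for all $\tau\le T$ and $\phi\in X_\tau$. Then*
$$\|\varrho-\rho\|_{L^2L^2}+\sup_{t\le T}\|\varrho-\rho\|_{H^{-1}}\le C\big(\mathfrak r+\|\varrho(0)-\rho(0)\|_{H^{-1}}\big).$$

*Proof.* Write $G(\varrho)-G(\rho)=b(\varrho-\rho)$, with $b$ measurable and $1/\sigma^*\le b\le1/\sigma_*$. Put $w=e^{-Y}(\varrho-\rho)$.

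By (2.1), the function $e^z\varphi=e^{\int_0^tq}\phi$ belongs to $L^2H^1\cap H^1L^2$. It is therefore an admissible test function for the equation of $e^{-z}(\varrho-\rho)$, as one sees by mollifying that equation in space. We obtain
$$(w(\tau),\phi(\tau))-\int_0^\tau(w,\mathcal L\phi)\,dt=(w(0),\phi(0))+\mathcal R(\phi), \tag{3.2}$$
where
$$\mathcal L\phi=\partial_t\phi+q\phi+be^Y\Delta_K(e^{-Y}\phi)=:\partial_t\phi+b\Delta_K\phi+\mathcal B\phi .$$
Again by (2.1), $\|\mathcal B\phi\|_2\le\ell(t)\|\phi\|_{H^1}$, where $\ell=C(1+\|\nabla^2Y\|_p+\|q\|_p)$ satisfies $\|\ell\|_{L^2}\le C$.

Pairing $\mathcal L\phi$ with $(1-\Delta_K)\phi$ and using Young's inequality gives
$$\frac d{dt}\big((1-\Delta_K)\phi,\phi\big)\ge\frac1{\sigma^*}\|\Delta_K\phi\|_2^2-C\ell^2\|\phi\|_{H^1}^2-C\|\mathcal L\phi\|_2^2 .$$
Gronwall's lemma backward in time, and then the equation for $\partial_t\phi$, yield
$$\|\phi\|_X\le C\big(\|\phi(\tau)\|_{H^1}+\|\mathcal L\phi\|_{L^2L^2}\big).$$
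This bound is uniform along the segment joining $\partial_t+\Delta_K$ to $\mathcal L$. By the method of continuity, $\phi\mapsto(\phi(\tau),\mathcal L\phi)$ maps $X_\tau$ onto $H^1\times L^2L^2$.

In (3.2), first take $\tau=T$, $\phi(T)=0$ and $\mathcal L\phi=-w$. This bounds $\|w\|_{L^2L^2}$. Then take $\mathcal L\phi=0$, with $\phi(\tau)$ arbitrary in the unit ball of $H^1$. This bounds $\|w(\tau)\|_{H^{-1}}$. Multiplication by $e^Y$ is bounded on $L^2$ and on $H^{-1}$, so the lemma follows. ∎

*Proof of Proposition 1.* In terms of $u=e^{-y}\rho$, equation (R) reads
$$\partial_tu=e^{-y}\operatorname{div}\big(\sigma(e^yu)^{-1}K\nabla(e^yu)\big)+cu .$$
Replace $u$ inside $\sigma$ by a given $\tilde u\in L^2L^2$. The resulting linear equation is uniformly parabolic with bounded coefficients. Its unique solution has norm at most $C\|\rho_0\|_2$ in $C_tL^2\cap L^2H^1\cap H^1H^{-1}$.

The map $\tilde u\mapsto u$ has relatively compact range in $L^2L^2$, by the Aubin–Lions lemma. It is continuous, by dominated convergence and linear uniqueness. Schauder's theorem gives a solution with the stated bound. Lemma 5 with $\mathfrak r=0$ gives uniqueness.

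For stability, put $\zeta=z'-z$ and $\varrho=e^{-\zeta}\rho'$. Then $e^{-z}\varrho=e^{-z'}\rho'$, so Lemma 5 applies with $\Phi=e^{-\zeta}\Delta_KG(\rho')$. The residual is
$$\mathcal R(\phi)=\int_0^\tau\Big[\big(G(\rho')-G(\varrho),\Delta_K\varphi\big)-\big(K\nabla G(\rho'),\nabla[(e^{-\zeta}-1)\varphi]\big)\Big]dt .$$
At each time,
$$\|\rho'-\varrho\|_2\le C\|\zeta\|_B\|\rho_0'\|_2,\qquad \|(e^{-\zeta}-1)\varphi\|_{H^1}\le C\|\zeta\|_B\|\phi\|_X .$$
Hence we may take $\mathfrak r=C\|\rho_0'\|_2\|\zeta\|_{L^2B}$. The triangle inequality gives both stability bounds. ∎

## 4. Kinetic estimates

Let $f$ solve (K). We use the notation
$$\varrho=\langle f\rangle,\qquad h=e^{-y}f,\qquad u=\langle h\rangle,\qquad g=\frac{h-u}\varepsilon,$$
$$D=\langle g^2\rangle,\qquad j=\langle ag\rangle,\qquad R=\langle a\otimes a\,g\rangle .$$
Thus $|j|+|R|\le C\sqrt D$. Equation (2.2) becomes
$$(\varepsilon\partial_t+a\cdot\nabla)h=\Sigma:=-\sigma(\varrho)g-(a\cdot\nabla y)h+\varepsilon ch. \tag{4.1}$$
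Its first two moments are
$$\partial_tu+\operatorname{div}j=-\nabla y\cdot j+cu, \tag{4.2}$$
$$\varepsilon^2\partial_tj+K\nabla u+\varepsilon\operatorname{div}R=-\sigma(\varrho)j-(uK+\varepsilon R)\nabla y+\varepsilon^2cj. \tag{4.3}$$

**Lemma 6 (energy).** *Let $n=(h^2+u^2)^{1/2}$. For $r\in\{2,4\}$,*
$$\sup_{t\in I}\|h\|_r^r+\int_I\int\langle g^2n^{r-2}\rangle\le C\|f_0\|_r^r .$$

*Proof.* Regard $\sigma(\varrho)$ as a given bounded coefficient. Then (2.2) is a linear perturbation of free transport that is bounded on both $L^2$ and $L^r$. By linear uniqueness, $f_0\in L^r$ implies $h\in C(I;L^r)$. The chain rule along characteristics and $\langle a\rangle=0$ give
$$\frac1r\frac d{dt}\|h\|_r^r+\frac1{\varepsilon^2}\int\sigma(\varrho)\big\langle(h-u)(h^{r-1}-u^{r-1})\big\rangle=-\frac1\varepsilon\int\nabla y\cdot\langle a(h^r-u^r)\rangle+\int c\langle h^r\rangle .$$
We have
$$(h-u)(h^{r-1}-u^{r-1})\ge\tfrac12\varepsilon^2g^2n^{r-2},\qquad |h^r-u^r|\le r\varepsilon|g|n^{r-1},\qquad \langle n^r\rangle\le C\langle h^r\rangle .$$
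Young's inequality and Gronwall's lemma finish the proof. ∎

Write $\xi=(t,x)$, and extend functions periodically in $x$. Let $Q=(0,\varepsilon^2)\times(0,\varepsilon)^d$ and $2Q=Q+Q$. Fix a smooth probability density compactly supported in $(0,1)^{d+1}$, and let $\eta_\varepsilon$ be its rescaling to $Q$.

Let $\mathsf A_1w(\xi)$ and $\mathsf A_2w(\xi)$ be the averages of $w$ over $\xi+Q$ and $\xi+2Q$. Define also
$$\mathsf Sw(\xi)=\int\eta_\varepsilon(\xi')w(\xi+\xi')\,d\xi',\qquad \mathsf Ow(\xi)=\frac1{|Q|}\int_Q|w(\xi+\xi')-w(\xi)|\,d\xi'.$$
These operators are defined on $\mathcal O=[0,T+\varepsilon^2]\times\mathbb T^d$, since $3\varepsilon^2<1$. Derivatives of $\eta_\varepsilon$ have integral zero, so
$$|w-\mathsf Sw|+\varepsilon|\nabla\mathsf Sw|+\varepsilon^2|\partial_t\mathsf Sw|\le C\,\mathsf Ow. \tag{4.4}$$
Set
$$\Gamma=\sqrt D+|u|+\varepsilon^{-1}\mathsf Ou .$$
The next lemma replaces velocity averaging.

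**Lemma 7 (local Poincaré inequality).** *On $\mathcal O$ we have $\mathsf A_1(\Gamma^2)\le C\mathsf A_2(D+u^2)$. Consequently, $\|\Gamma\|_{L^2(\mathcal O)}\le C\|f_0\|_2$.*

*Proof.* Map $\xi+2Q$ onto the cube $\mathcal C=(0,2)^{d+1}$ by parabolic rescaling, with new variables $(s,x')$. Equations (4.2) and (4.3) become
$$\partial_su=-\varepsilon\operatorname{div}_{x'}j+\varepsilon r_1,\qquad K\nabla_{x'}u=-\varepsilon\partial_sj-\varepsilon\operatorname{div}_{x'}R+\varepsilon r_2,$$
with $|r_1|+|r_2|\le C(\sqrt D+|u|)$. Since $K$ is invertible,
$$\|\nabla_{s,x'}u\|_{H^{-1}(\mathcal C)}\le C\varepsilon\big\|\sqrt D+|u|\big\|_{L^2(\mathcal C)} .$$

Nečas's inequality [14] states that $\|u-\bar u\|_{L^2(\mathcal C)}\le C\|\nabla_{s,x'}u\|_{H^{-1}(\mathcal C)}$ for $u\in L^2(\mathcal C)$ with mean $\bar u$. By Jensen's inequality, $\mathsf A_1((\mathsf Ou)^2)(\xi)\le C\|u-\bar u\|^2_{L^2(\mathcal C)}$. This proves the first claim.

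For the second, integrate the first in $x$ at the times $t=i\varepsilon^2\le T+\varepsilon^2$, sum over $i$, and use Lemma 6. ∎

The following estimate is responsible for the optimal rate.

**Lemma 8 (weighted dissipation).** *Let $f_0\in L^4$ and $\tau\le T$. Every $\theta\in L^2(0,\tau;H^1)\cap H^1(0,\tau;H^{-1})$ satisfies*
$$\int_0^\tau\!\!\int\mathsf A_2(D+u^2)\,|\theta|\le C\|f_0\|_4^2\Big(\sup_t\|\theta\|_2+\|\theta\|_{L^2H^1}+\|\partial_t\theta\|_{L^2H^{-1}}\Big).$$

*Proof.* Put $N=\|f_0\|_4^2$. The contribution of $u^2$ is controlled by $\sup_t\|u^2\|_2\le CN$, so it remains to treat $D$.

Let $E=\langle h^2\rangle$ and $\gamma=(h^2-E)/\varepsilon$. We have $\langle\gamma^2\rangle\le\varepsilon^{-2}\langle(h^2-u^2)^2\rangle\le2\langle g^2n^2\rangle$. Lemma 6 therefore gives
$$\sup_t\|E\|_2+\|\gamma\|_{L^2_{t,x,v}}+\|h\Sigma\|_{L^2_{t,x,v}}\le CN .$$
Take the first two moments of $(\varepsilon\partial_t+a\cdot\nabla)h^2=2h\Sigma$, using $\langle hg\rangle=\varepsilon D$:
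$$2\sigma(\varrho)D=-\partial_tE-\operatorname{div}\langle a\gamma\rangle-2\nabla y\cdot\langle a\gamma\rangle+2cE, \tag{4.5}$$
$$K\nabla E=2\langle ah\Sigma\rangle-\varepsilon^2\partial_t\langle a\gamma\rangle-\varepsilon\operatorname{div}\langle a\otimes a\,\gamma\rangle. \tag{4.6}$$

The operators $\varepsilon^2\partial_t\mathsf A_2$ and $\varepsilon\nabla\mathsf A_2$ are convolutions with measures of total variation at most $C$. By (4.6), the function $\bar E=\mathsf A_2E$ thus has norm at most $CN$ in the space $\mathcal V=C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$. By (4.5), the bounded function $\mathcal D=\mathsf A_2(2\sigma(\varrho)D)$ satisfies
$$0\le\mathcal D=-\partial_t\bar E+F,\qquad \|F\|_{L^2H^{-1}}\le CN .$$

Solve the heat equations
$$(\partial_t-\Delta)U_1=\mathcal D,\qquad(\partial_t-\Delta)U_2=\mathcal D\operatorname{sgn}\theta,\qquad U_1(0)=U_2(0)=0 .$$
Since $(\partial_t-\Delta)(U_1+\bar E)=F-\Delta\bar E$, the energy estimate gives $\|U_1\|_{\mathcal V}\le CN$. Positivity of the heat kernel gives $|U_2|\le U_1$. Hence, for $t\le\tau$,
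$$\tfrac12\|U_2(t)\|_2^2+\int_0^t\|\nabla U_2\|_2^2\le\int_0^t\!\!\int\mathcal D\,U_1=\tfrac12\|U_1(t)\|_2^2+\int_0^t\|\nabla U_1\|_2^2 .$$
So $\|U_2\|_{\mathcal V}\le CN$ as well. Finally, testing the equation of $U_2$ with $\theta$ gives
$$\int_0^\tau\!\!\int\mathcal D|\theta|=(U_2(\tau),\theta(\tau))+\int_0^\tau\big[(\nabla U_2,\nabla\theta)-(\partial_t\theta,U_2)\big]dt .$$
Since $\mathcal D\ge2\sigma_*\mathsf A_2D$, the lemma follows. ∎

## 5. Proof of Theorem 2

Lemma 6 gives $\|f-\varrho\|_{L^2}\le C\varepsilon\|f_0\|_2$. Equation (4.2) is equivalent to
$$\partial_t(e^{-z}\varrho)=-e^{-z}\operatorname{div}(e^yj). \tag{5.1}$$
By Lemma 5, it suffices to bound
$$\mathcal R=\int_0^\tau\!\!\int\big[e^yj\cdot\nabla\varphi-G(\varrho)\Delta_K\varphi\big]$$
for $\tau\le T$ and $\|\phi\|_{X}\le1$. Below, $\iint$ denotes integration over $\mathcal O$.

**Step 1: smoothing the test field.** On $\mathbb R\times\mathbb T^d$, define
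$$\psi=\mathbf 1_{[0,\tau]}e^y\nabla\varphi=\mathbf 1_{[0,\tau]}e^{y-Y}(\nabla\phi-\phi\nabla Y),\qquad\Psi=\eta_\varepsilon*\psi .$$
The field $\Psi$ is smooth and has compact time support in $(0,\tau+\varepsilon^2)$. Using (3.1),
$$|\psi|\le C(|\phi|+|\nabla\phi|),\qquad \|\psi\|_{L^\infty L^2\cap L^2H^1}+\|\Psi\|_{L^\infty L^2\cap L^2H^1}\le C. \tag{5.2}$$
We claim that
$$\|\psi-\Psi\|_{L^2L^2}+\varepsilon^2\|\partial_t\Psi\|_{L^2L^2}\le C\delta. \tag{5.3}$$

Let $0<s\le\varepsilon^2$. Split $Y^{[s]}=z^{[s]}-\int_t^{t+s}q$ into its spatial mollification at scale $\varepsilon$ and the remainder. This gives
$$\|Y^{[s]}(t)\|_B\le\|z^{[s]}(t)\|_B+\frac C\varepsilon\int_t^{t+s}\|q\|_p+C\varepsilon\|Y^{[s]}(t)\|_{W^{2,p}} .$$
Together with $y^{[s]}=z^{[s]}-\int_t^{t+s}c$, it implies
$$\|y^{[s]}\|_{L^2L^\infty}+\|Y^{[s]}\|_{L^2B}\le C\big(\varepsilon+\|z^{[s]}\|_{L^2B}\big). \tag{5.4}$$

For $0\le t\le\tau-s$, (2.1) yields
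$$\|\psi^{[s]}(t)\|_2\le C\big(\|\phi^{[s]}(t)\|_{H^1}+\|y^{[s]}(t)\|_\infty+\|Y^{[s]}(t)\|_B\big).$$
By interpolation, $\|\phi^{[s]}\|^2_{L^2H^1}\le C\|\phi^{[s]}\|_{L^2L^2}\|\phi^{[s]}\|_{L^2H^2}\le Cs$. The other times at which $\psi^{[s]}\ne0$ form a set of measure at most $2s$, and $\|\psi^{[s]}\|_2\le C$ there. Therefore
$$\|\psi^{[s]}\|_{L^2L^2}\le C\big(\varepsilon+\|z^{[s]}\|_{L^2B}\big).$$

By (5.2), a spatial shift of length $O(\varepsilon)$ changes $\psi$ by $O(\varepsilon)$ in $L^2L^2$. The left side of (5.3) is at most $C$ times the average of $\|\psi(\cdot-\xi')-\psi\|_{L^2L^2}$ over $\xi'\in Q$. This proves (5.3).

**Step 2: dividing the flux equation by the opacity.** Define
$$\hat\varrho=e^y\mathsf Su,\qquad\beta=\mathsf S\big(1/\sigma(\varrho)\big),\qquad\kappa=\mathsf O\big(\sigma(\varrho)\big)+|\sigma(\varrho)-\sigma(\hat\varrho)| .$$
By (4.4),
$$|\varrho-\hat\varrho|\le C\varepsilon\Gamma,\qquad|\nabla\hat\varrho|\le C\Gamma, \tag{5.5}$$
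$$\Big|\beta-\frac1{\sigma(\varrho)}\Big|+\Big|\beta-\frac1{\sigma(\hat\varrho)}\Big|+\varepsilon|\nabla\beta|+\varepsilon^2|\partial_t\beta|\le C\kappa. \tag{5.6}$$

In $\mathcal R$, replace $G(\varrho)$ by $G(\hat\varrho)$, integrate by parts, and then replace $\psi$ by $\Psi$. By (3.1), (5.3), (5.5) and Lemma 7,
$$\Big|\mathcal R-\iint\Big(j+\frac{e^{-y}K\nabla\hat\varrho}{\sigma(\hat\varrho)}\Big)\cdot\Psi\Big|\le C\delta\|f_0\|_2. \tag{5.7}$$

Rewrite (4.3) as
$$\sigma(\varrho)j+e^{-y}K\nabla\hat\varrho=-\varepsilon^2(\partial_t-c)j-e^{-y}\operatorname{div}\big[(\varrho-\hat\varrho)K+\varepsilon e^yR\big].$$
Testing with the smooth field $\beta\Psi$ gives
$$\iint\beta\big(\sigma(\varrho)j+e^{-y}K\nabla\hat\varrho\big)\cdot\Psi=\varepsilon^2\iint j\cdot(\partial_t+c)(\beta\Psi)+\iint\big[(\varrho-\hat\varrho)K+\varepsilon e^yR\big]:\nabla(e^{-y}\beta\Psi).$$
By (5.5) and (5.6), the left side differs from the integral in (5.7) by at most $C\iint\kappa\Gamma|\Psi|$. On the right side, the terms containing a derivative of $\beta$ obey the same bound. The remaining terms are at most
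$$C\|\Gamma\|_{L^2(\mathcal O)}\big(\varepsilon^2\|\partial_t\Psi\|_{L^2L^2}+\varepsilon\|\Psi\|_{L^2H^1}\big)\le C\delta\|f_0\|_2 .$$
We have proved
$$|\mathcal R|\le C\delta\|f_0\|_2+C\iint\kappa\,\Gamma\,|\Psi|. \tag{5.8}$$

**Step 3: bounding $\kappa$.** Let
$$\varpi(t)=\varepsilon^{-2}\int_0^{\varepsilon^2}\|y^{[s]}(t)\|_\infty\,ds .$$
By (5.4) and Minkowski's inequality, $\|\varpi\|_{L^2(0,T+\varepsilon^2)}\le C\delta$. Since $\varrho=e^yu$ and $y$ is Lipschitz in space,
$$\mathsf O\varrho\le C\big(\mathsf Ou+(\varepsilon+\varpi)|u|\big)\le C(\varepsilon\Gamma+\varpi|u|).$$
With (2.3) and (5.5), this gives
$$\kappa\le C,\qquad\kappa\le C\vartheta(1+|u|)+CL(\varepsilon\Gamma+\varpi|u|). \tag{5.9}$$

**Step 4: proof of (b).** We use the Gagliardo–Nirenberg embedding $L^\infty L^2\cap L^2H^1\subset L^{2(d+2)/d}_{t,x}$. Hölder's inequality and the boundedness of $\kappa$ give
$$\iint\kappa\Gamma|\Psi|\le\|\kappa\|_{d+2}\|\Gamma\|_2\|\Psi\|_{2(d+2)/d}\le C\|f_0\|_2\|\kappa\|_2^{2/(d+2)},$$
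where the norms of $\kappa,\Gamma,\Psi$ are taken over $\mathcal O$. By (5.9) and Lemmas 6 and 7,
$$\|\kappa\|_2\le C\vartheta(1+\|f_0\|_2)+CL\delta\|f_0\|_2 .$$
Inserting these bounds in (5.8) proves (b).

**Step 5: proof of (a).** Now $\vartheta=0$. Put $N=\|f_0\|_4^2$. Fubini's theorem, Lemma 7 and (5.2) give
$$\iint\Gamma^2|\Psi|\le C\int_0^\tau\!\!\int\mathsf A_1(\Gamma^2)|\psi|\le C\int_0^\tau\!\!\int\mathsf A_2(D+u^2)\big(|\phi|+|\nabla\phi|\big)\le CN .$$
The last inequality is Lemma 8, applied to $\theta=\phi$ and to each $\theta=\partial_{x_i}\phi$. Moreover,
$$\iint\varpi^2u^2|\Psi|\le\|\varpi\|_{L^2}^2\|u\|^2_{L^\infty L^4}\|\Psi\|_{L^\infty L^2}\le C\delta^2N .$$
By (5.9) and the Cauchy–Schwarz inequality,
$$\iint\kappa\Gamma|\Psi|\le CL\Big[\varepsilon\iint\Gamma^2|\Psi|+\Big(\iint\varpi^2u^2|\Psi|\Big)^{1/2}\Big(\iint\Gamma^2|\Psi|\Big)^{1/2}\Big]\le CL\delta N .$$
Together with (5.8), this proves (a). ∎

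## 6. Random forcing

**Proposition 9.** *Under (G),*
$$\mathbb E\,\omega_\varepsilon(z^\varepsilon)\le CA_m\varepsilon,\qquad\lim_{\Lambda\to\infty}\sup_\varepsilon\mathbb P(z^\varepsilon\notin\mathcal Z_\Lambda)=0 .$$
*Moreover, $z^\varepsilon$ converges in law in $C(I;B)$ to a Wiener process $W$, which almost surely belongs to $\bigcup_\Lambda\mathcal Z_\Lambda$.*

We use Krylov's parabolic Littlewood–Paley inequality [15]. For $2\le p<\infty$ and vector-valued $w$, it states that
$$\int_I\int\Big(\int_0^t|\nabla e^{(t-s)\Delta}w(s)|^2(x)\,ds\Big)^{p/2}dx\,dt\le C\int_I\|w(s)\|_p^p\,ds. \tag{6.1}$$
It is proved on $\mathbb R^d$. To obtain it on the torus, apply it to a bounded periodic $w$ cut off to $[-r,r]^d$, divide by $r^d$, let $r\to\infty$, and conclude by density.

*Proof of Proposition 9.* In this proof, $C$ depends only on $d,p,T$.

**Step 1: increments.** Put $\zeta_i=M_i-M_{i-1}$, so that $\|\zeta_i\|_{L^p(\Omega;B)}\le2A_m$. Apply Burkholder's inequality to $M_n(x)$ and $\nabla M_n(x)$, integrate in $x$, and use Minkowski's inequality. This gives $\|M_n\|_{L^p(\Omega;B)}\le CA_m\sqrt n$.

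Hence $\|\int_0^rm\|_{L^p(\Omega;B)}\le CA_m\sqrt r$ for $r\ge1$. For $r\le1$ the same bound is trivial. By stationarity,
$$\|z^\varepsilon(t)-z^\varepsilon(s)\|_{L^p(\Omega;B)}\le CA_m|t-s|^{1/2}.$$
This proves the bound on $\mathbb E\,\omega_\varepsilon$. Since $p>2d+2$, we can fix $\alpha$ with $d/p<\alpha<1/2-1/p$. Kolmogorov's criterion gives
$$\mathbb E\,\|z^\varepsilon\|^p_{C^\alpha(I;B)}\le CA_m^p. \tag{6.2}$$

**Step 2: the first decomposition.** Write $z=z^\varepsilon$, extended by zero to negative times. Let $z=\sum_{i\ge0}z_i$ be its spatial Littlewood–Paley decomposition, and set
$$y(t)=\sum_i2^i\int_{t-2^{-i}}^t\big(z_i(t)-z_i(s)\big)ds,\qquad c(t)=\sum_i2^i\big(z_i(t)-z_i(t-2^{-i})\big).$$
By Bernstein's inequalities, the $i$-th terms are at most $C2^{i(d/p-\alpha)}\|z\|_{C^\alpha B}$, in $W^{1,\infty}$ and in $L^\infty$ respectively. Thus $z=y+\int_0^tc$, and
$$\sup_t\|y\|_{W^{1,\infty}}+\|c\|_\infty\le C\|z\|_{C^\alpha B}.$$

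**Step 3: the second decomposition.** Set
$$Y(t)=\int_0^te^{(t-s)\Delta}\partial_sz\,ds,\qquad q=-\Delta Y,$$
so that $z=Y+\int_0^tq$. Integration by parts gives
$$Y(t)=e^{t\Delta}z(t)-\int_0^t\Delta e^{(t-s)\Delta}\big(z(t)-z(s)\big)ds .$$
As maps $B\to W^{1,\infty}$, the operators $e^{r\Delta}$ and $r\Delta e^{r\Delta}$ have norm at most $Cr^{-d/(2p)}$ for $r\le T+1$. Hence $\sup_t\|Y\|_{W^{1,\infty}}\le C\|z\|_{C^\alpha B}$.

It remains to prove
$$\mathbb E\int_I\|\nabla^2Y\|_p^p\,dt\le CA_m^p. \tag{6.3}$$
As maps $B\to L^p$, the operators $\nabla^2e^{r\Delta}$ and $r\nabla^2\Delta e^{r\Delta}$ have norm at most $Cr^{-1/2}$. Let $t_i=i\varepsilon^2$ and $n=\max(\lfloor t/\varepsilon^2\rfloor-1,0)$. Since $t-t_n\le2\varepsilon^2$, the interval $[t_n,t]$ contributes to $\nabla^2Y(t)$ a term whose $L^p(\Omega;L^p)$ norm is at most
$$CA_m\varepsilon^{-1}\int_0^{2\varepsilon^2}r^{-1/2}dr\le CA_m .$$

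Suppose $n\ge1$, so that $t_{n+1}\le t$. On $[0,t_n]$, write
$$z(s)=\varepsilon\sum_{1\le i\le s/\varepsilon^2}\zeta_i+\varepsilon\tilde z(s),\qquad\|\tilde z(s)\|_{L^p(\Omega;B)}\le2A_m .$$
After integration by parts in $s$, the contribution of $\varepsilon\tilde z$ has norm at most $C\varepsilon A_m(t-t_n)^{-1/2}\le CA_m$. The remaining contribution is
$$\Xi(t)=\varepsilon\sum_{i=1}^n\nabla^2e^{(t-t_i)\Delta}\zeta_i .$$
Define $w(s)=e^{(s-t_i)\Delta}\nabla\zeta_i$ on $[t_i,t_{i+1})$ for $i\ge1$, and $w=0$ on $[0,t_1)$. Burkholder's inequality at fixed $(t,x)$ gives
$$\mathbb E|\Xi(t,x)|^p\le C\,\mathbb E\Big(\varepsilon^2\sum_{i=1}^n|\nabla^2e^{(t-t_i)\Delta}\zeta_i|^2(x)\Big)^{p/2}\le C\,\mathbb E\Big(\int_0^t|\nabla e^{(t-s)\Delta}w(s)|^2(x)\,ds\Big)^{p/2}.$$
Since $\mathbb E\|w(s)\|_p^p\le CA_m^p$, inequality (6.1) proves (6.3). Markov's inequality now gives the claim about $\mathcal Z_\Lambda$.

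**Step 4: the limit.** Let $\Pi_n$ be the spatial Fejér operators. They have finite rank and converge strongly to the identity on $B$. Applying (6.2) to the pair $(1-\Pi_n)(m,\chi)$ gives
$$\lim_{n\to\infty}\sup_\varepsilon\mathbb E\sup_t\|(1-\Pi_n)z^\varepsilon(t)\|_B^p=0 .$$
Together with (6.2), this proves tightness in $C(I;B)$.

A finite-dimensional martingale with stationary, ergodic, square-integrable increments satisfies Donsker's invariance principle (Billingsley–Ibragimov; see [16, §18]). Apply this to $\Pi_nM$, sampled along a time step for which the shift is ergodic. All but countably many steps have this property. At each fixed time, the rescaled martingale differs from $\Pi_nz^\varepsilon$ by $O(\varepsilon)$ in $L^p(\Omega;B)$.

So each $\Pi_nz^\varepsilon$ converges to a Brownian motion, and $z^\varepsilon$ converges to a $B$-valued Wiener process $W$. By uniform integrability, its covariance is the continuous kernel
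$$k(x,x')=\mathbb E\,W(1,x)W(1,x')=\lim_{r\to\infty}\frac1r\int_0^r\!\!\int_0^r\mathbb E\,m_s(x)m_{s'}(x')\,ds\,ds' .$$
In the setting of [1], this is the kernel $k$ defined there.

Finally, $\mathcal Z_\Lambda\cap C(I;B)$ is closed in $C(I;B)$. To see this, extract a weak-$*$ limit of $c$ and a weak limit of $q$, and use lower semicontinuity of the norms. The portmanteau theorem then gives
$$\mathbb P(W\notin\mathcal Z_\Lambda)\le\sup_\varepsilon\mathbb P(z^\varepsilon\notin\mathcal Z_\Lambda),$$
which tends to $0$ as $\Lambda\to\infty$. ∎

*Proof of Theorem 3.* Proposition 9 gives $\delta=O_{\mathbb P}(\varepsilon)$. It also shows that the constants in Theorem 2 and Proposition 1 are $O_{\mathbb P}(1)$. Part (ii) follows from those two results.

For (i), note that $\langle f_0^\varepsilon\rangle\to\rho_0$ in $H^{-1}$. Apply Theorem 2(b), letting first $\varepsilon\to0$ and then $\vartheta\to0$. With Proposition 1, this shows that
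$$\operatorname{Err}\big(f^\varepsilon,\mathcal S(\rho_0,z^\varepsilon)\big)\to0\quad\text{in probability}.$$
By interpolation with the uniform $L^2$ bounds, the densities are also close in $C([0,T];H^{-\nu})$.

The same interpolation and Proposition 1 show that $\mathcal S(\rho_0,\cdot)$ is continuous from the closed set $\mathcal Z_\Lambda\cap C(I;B)$ into $L^2L^2\cap C_tH^{-\nu}$. Let $\Theta$ be a bounded continuous functional of $(z,\rho)$. By Tietze's theorem, $z\mapsto\Theta(z,\mathcal S(\rho_0,z))$ extends from that set to a continuous function on $C(I;B)$ with the same bound. Letting $\varepsilon\to0$ and then $\Lambda\to\infty$ proves the joint convergence in law.

It remains to identify $\rho=\mathcal S(\rho_0,W)$. Proposition 1 on $[0,t]$ shows that it is adapted. The Itô form of (2.4) is
$$d\rho=\Delta_KG(\rho)\,dt+\tfrac12k(x,x)\rho\,dt+\rho\,dW .$$
Let $\pi_n$ be a spatial mollifier at scale $1/n$. Apply Itô's formula at fixed $x$ to $e^W\,\pi_n*(e^{-W}\rho)$, test with a smooth function, and let $n\to\infty$. This gives the Itô equation.

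Conversely, let $\rho$ solve the Itô equation in the stated class. Then
$$d(e^{-W}\pi_n*\rho)=e^{-W}\pi_n*\Delta_KG(\rho)\,dt+e^{-W}\!\int\pi_n(x-x')\rho(x')\big[\tfrac12\tilde k(x,x')\,dt+dW(x')-dW(x)\big]dx',$$
where $\tilde k(x,x')=\mathbb E|W(1,x)-W(1,x')|^2$. This function is continuous and vanishes on the diagonal. After testing, both the drift and the quadratic variation of the last term therefore tend to zero. So $\rho$ solves (R) pathwise, and $\rho=\mathcal S(\rho_0,W)$ by Proposition 1. ∎

*Proof of Corollary 4.* (a) Hypothesis (G) holds with $\chi=-m$ and $M=\mathcal W$. We have $z^\varepsilon(t)-W^\varepsilon(t)=\varepsilon(m_0-m_{t/\varepsilon^2})$, so $\mathbb E\|z^\varepsilon-W^\varepsilon\|^2_{L^2B}=O(\varepsilon^2)$. Apply Theorem 3(ii).

(b) The Poisson equation on a finite state space gives (G). We use the following theorem of Bashtova and Shashkin [17, Theorem 1]. Suppose a finite-dimensional process $S$ splits into i.i.d. cycles whose duration and maximal displacement have exponential moments. Then $S$ can be coupled with a Brownian motion $\mathcal W$ so that, for some positive constants $c_1,c_2,c_3$,
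$$\mathbb P\Big(\sup_{s\le t}|S(s)-\varkappa s-\mathcal W(s)|\ge c_1\log t+r\Big)\le c_2e^{-c_3r}\qquad(t\ge1,\ r>0).$$
Here $\varkappa$ is the mean drift.

Condition on $m_0$, and apply this to $S(t)=\int_0^tm$, with cycles given by successive returns to $m_0$. The drift is zero because $m$ is centred. The covariance of $\mathcal W$ is that of $W$ for every initial state, because the chain couples with its stationary version in finite time. Rescaling gives $\sup_t\|z^\varepsilon-W^\varepsilon\|_B=O_{\mathbb P}(\varepsilon\log(1/\varepsilon))$. Apply Theorem 3(ii).

(c) By (a) and Proposition 9, every $B$-valued Wiener process lies almost surely in some $\mathcal Z_\Lambda$. It satisfies $\mathbb E\,\omega_\varepsilon(z)=O(\varepsilon)$. Apply Theorem 2(a).

(d) Take $y=Y=z$. Then $\mathbb E\,\omega_\varepsilon(z)=O(\varepsilon^{2H})$, and Theorem 2(a) applies. ∎

## 7. Optimality of the order $\varepsilon$

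For any function $\rho$ independent of $v$, orthogonality in $L^2(V)$ and (5.1) give
$$\|f-\rho\|_{L^2}\ge\|f-\langle f\rangle\|_{L^2}\ge C^{-1}\varepsilon\|j\|_{L^2L^2}\ge C^{-1}\varepsilon\,\big\|e^{-z}\langle f\rangle-\langle f_0\rangle\big\|_{L^2H^{-1}} .$$
In the setting of Theorem 3, the last norm converges in law to $\|e^{-W}\rho-\rho_0\|_{L^2H^{-1}}$, where now $\rho=\mathcal S(\rho_0,W)$. If this vanishes, then $\Delta_KG(\rho)=0$. So $\rho$ is constant in space, and by continuity so is $\rho_0$.

Consequently, for every nonconstant $\rho_0$ and every coupling,
$$\lim_{r\downarrow0}\ \liminf_{\varepsilon\to0}\ \mathbb P\big(\|f^\varepsilon-\mathcal S(\rho_0,W^\varepsilon)\|_{L^2}\ge r\varepsilon\big)=1 .$$
Thus the error in Corollary 4(a) has exact order $\varepsilon$. Taking $m=0$ shows that the order in Theorem 2(a) is optimal.

The density alone does not converge faster in general. On $\mathbb R/2\pi\mathbb Z$, take $a=\pm1$ with equal weights, $\sigma=1$, $z=0$ and $f_0=a\sin x$. Then $\rho=0$ and $\langle f\rangle=r_\varepsilon(t)\cos x$, where
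$$\varepsilon^2r_\varepsilon''+r_\varepsilon'+r_\varepsilon=0,\qquad r_\varepsilon(0)=0,\qquad r_\varepsilon'(0)=-1/\varepsilon .$$
Solving this equation gives $r_\varepsilon(t)/\varepsilon\to-e^{-t}$ for every $t>0$.
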